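\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Sac}{\Sigma_{\mathrm{ac}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem*{problema}{Problem A}
\newtheorem*{problemb}{Problem B}
\newtheorem*{problemc}{Problem C}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Deift--Simon inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

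\begin{abstract}
Consider a discrete Schr\"odinger operator on the half-line whose potential has oscillation $\omega=\limsup V-\liminf V$. We show that the essential support of its absolutely continuous spectrum satisfies
$$
|\Sac|\le\sqrt{16+\omega^2}-\omega ,
$$
and that this bound is attained for every $\omega$. A nonconstant ergodic potential attains it exactly when, up to a shift and an additive constant, it is the periodic repetition of a block
$$
(v,0,\dots,0,-v,0,\dots,0)
$$
with two runs of zeros of the same, possibly zero, length. The result is the exact interpolation between the Deift--Simon inequality ($\omega=0$) and the Simon--Spencer theorem ($\omega=\infty$).
\end{abstract}

\maketitle

\section{Introduction}

A real sequence $V$ defines the Schr\"odinger operator
\begin{equation}\label{H}
(Hu)(n)=u(n+1)+u(n-1)+V(n)u(n).
\end{equation}
We write $|E|$ for the Lebesgue measure of $E\subset\R$, and $T_k$, $U_k$ for the Chebyshev polynomials of the first and second kind.

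Suppose first that the potential is ergodic. This means that $V(n)=f(S^n\theta)$, $n\in\Z$, where $S$ is an invertible ergodic transformation of a probability space and $f$ is bounded and measurable. Let $L$ be the Lyapunov exponent and put
$$
\cZ=\{x\in\R: L(x)=0\}.
$$
By Kotani theory \cite{kotani}, $\cZ$ is an essential support of the absolutely continuous spectrum. The Deift--Simon inequality \cite{ds} states that
\begin{equation}\label{DS}
|\cZ|\le4,
\end{equation}
with equality only for constant potentials. It does not say how much absolutely continuous spectrum a nonconstant potential must lose.

\begin{problema}
Given $\omega>0$, find the largest possible value of $|\cZ|$ under the condition
\begin{equation}\label{osc}
\esssup f-\essinf f=\omega ,
\end{equation}
and find all extremal potentials.
\end{problema}

Inequality \eqref{DS} has been extended in several directions. Poltoratski and Remling \cite{pr1,pr2} removed the ergodicity assumption, and Shamis and Sodin \cite{ss} gave a proof based on extremal properties of polynomials. For Jacobi matrices these works replace the constant $4$ by expressions in the off-diagonal entries, so for \eqref{H} they again give $4$. Remling \cite{rem2} studied the case of equality without ergodicity.

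The size of the potential enters in results of a different kind. Last \cite{last} showed that the part of the convex hull of the spectrum not covered by $\cZ$ has measure at least $\omega$. The hull may have length $4+\omega$, so this alone does not improve \eqref{DS}. For periodic matrices, Korotyaev and Krasovsky \cite{kk} and Golinskii \cite{gol} estimated the gaps in terms of the coefficients. At the opposite extreme, Simon and Spencer \cite{sisp} proved that an unbounded potential on the half-line has no absolutely continuous spectrum. To our knowledge, the answer to Problem A was not known for any $0<\omega<\infty$.

For $v>0$ and $k\in\N$, define the $2k$-periodic sequence
$$
W_{k,v}(n)=\begin{cases}(-1)^jv,& n=jk,\ j\in\Z,\\ 0,& k\nmid n.\end{cases}
$$
Problem A has the following answer.

\begin{theorem}\label{thergodic}
If an ergodic potential satisfies \eqref{osc} with $\omega>0$, then
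\begin{equation}\label{erg}
|\cZ|\le\sqrt{16+\omega^2}-\omega .
\end{equation}
Equality holds if and only if there are $b\in\R$ and $k\in\N$ such that $V$ is almost surely a shift of $b+W_{k,\omega/2}$.
\end{theorem}

The right-hand side of \eqref{erg} decreases in $\omega$, and $\Var f\le\omega^2/4$. Hence
$$
|\cZ|\le2\sqrt{4+\Var f}-2\sqrt{\Var f}.
$$
Since $W_{k,v}$ has variance $v^2/k$, equality holds here only for the periods one and two. Inequality \eqref{erg} also gives $|\cZ|<8/\omega$, with no assumption on the dynamics or on the regularity of $f$.

Ergodicity plays no role in the bound itself. Let $H$ act in $\ell^2(\N)$ with $u(0)=0$, let $\rho$ be the spectral measure of $\delta_1$, and set
$$
\Sac=\Big\{x:\ \frac{d\rho}{dx}(x)>0\Big\},\qquad
\omega(V)=\limsup_{n\to\infty}V(n)-\liminf_{n\to\infty}V(n).
$$
The set $\Sac$ is defined up to a null set. For unbounded $V$ we put $\omega(V)=\infty$.

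\begin{problemb}
Find $\sup\{|\Sac|:\ \omega(V)=\omega\}$, where $V$ runs over all real sequences.
\end{problemb}

A two-sided sequence $W$ is a \emph{right limit} of $V$ if $V(n_j+\cdot)\to W$ pointwise for some $n_j\to\infty$. Put
\begin{equation}\label{Ek}
E_{k,v}=\Big\{x:\ x^2\le4+v^2,\ \ 2\,|T_k(x/2)|\ge v\,|U_{k-1}(x/2)|\Big\}.
\end{equation}
The next theorem is the main result of the paper.

\begin{theorem}\label{thmain}
For every real sequence $V$ with $\omega=\omega(V)$,
\begin{equation}\label{main}
|\Sac|\le\sqrt{16+\omega^2}-\omega ,
\end{equation}
where the right-hand side is $0$ for $\omega=\infty$.

Let $0<\omega<\infty$. Equality holds if and only if $\Sac=b+E_{k,\omega/2}$, up to a null set, for some $b\in\R$ and $k\in\N$. In that case $b+W_{k,\omega/2}$ is a right limit of $V$. Each potential $b+W_{k,\omega/2}$ gives equality.
\end{theorem}

We derive \eqref{main} from an extremal problem for pairs of analytic functions. Let $\cN(b,A)$ be the class of functions
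\begin{equation}\label{class}
h(z)=z-b+\int\frac{d\sigma(x)}{x-z},\qquad z\in\C_+,
\end{equation}
where $\sigma$ is a compactly supported positive measure of mass $A$.

\begin{problemc}
Let $h_1\in\cN(b_1,A_1)$ and $h_2\in\cN(b_2,A_2)$ both have purely imaginary boundary values on one set of measure $s$. How large can $b_1-b_2$ be?
\end{problemc}

Section 2 solves Problem C, and in Theorem \ref{thtrans} applies the solution to the transmission coefficient of an arbitrary bounded potential on $\Z$. The tools are the first two trace formulas for the Krein function, which go back to Gesztesy and Simon \cite{gs}; see also \cite{teschl}. Minimizing a Jacobi parameter over Krein functions is an idea of Remling and Poltoratski \cite{pr2,rem2}. We treat two Krein functions at once, which makes the position of the gaps drop out of the estimate.

Section 3 contains the proofs of Theorems \ref{thmain} and \ref{thergodic}. There Lemma \ref{lemspec} computes the spectrum of $W_{k,v}$, and Lemma \ref{lemrigid} recovers the potential from the equality case of Problem C.

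\section{Krein functions and solution of Problem C}

A function $h\in\cN(b,A)$ maps $\C_+$ into itself. Its boundary values $h(x)=h(x+i0)$ are finite and nonzero almost everywhere.

\begin{definition}
The Krein function of $h$ is $\xi(x)=\frac1\pi\arg h(x)\in[0,1]$.
\end{definition}

For large $R$ we have $\xi=1$ on $(-\infty,-R)$ and $\xi=0$ on $(R,\infty)$, and the exponential representation of $h$ reads
\begin{equation}\label{exp}
h(z)=(z+R)\exp\int_{-R}^R\frac{\xi(x)\,dx}{x-z}.
\end{equation}
The condition $\re h=0$ on $E$ means that $\xi=1/2$ on $E$. Thus Problem C is the case $\tau=\mathbf 1_E$ of the following theorem.

\begin{theorem}\label{thpair}
Let $\tau:\R\to[0,1]$ be measurable and compactly supported, and let $s=\int\tau$. Suppose that the Krein functions of $h_j\in\cN(b_j,A_j)$, $j=1,2$, satisfy
\begin{equation}\label{between}
\frac\tau2\le\xi_j\le1-\frac\tau2\qquad\text{a.e.}
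\end{equation}
Then
\begin{equation}\label{pair}
s^2+2s(b_1-b_2)\le4(A_1+A_2).
\end{equation}
If $\tau=\mathbf 1_E$, $s>0$, and equality holds, then
\begin{equation}\label{product}
h_1(z)h_2(z)=\Big(z-b_1-\frac s2\Big)\Big(z-b_2+\frac s2\Big),
\end{equation}
and the measures of $h_1$ and $h_2$ in \eqref{class} are absolutely continuous and carried by $E$.
\end{theorem}

\begin{proof}
Fix $R$ so large that \eqref{exp} holds for both functions and $\tau=0$ outside $[-R,R]$. The proof has four steps.

Step 1. \emph{Trace formulas.} For $h\in\cN(b,A)$,
$$
\log\frac{h(z)}z=-\frac bz-\frac{A+b^2/2}{z^2}+O(z^{-3}),\qquad z\to\infty .
$$
Comparison with \eqref{exp} gives
\begin{equation}\label{trace1}
b=-R+\int_{-R}^R\xi(x)\,dx,\qquad A=\frac{R^2-b^2}2+\int_{-R}^Rx\,\xi(x)\,dx .
\end{equation}
We use the second formula in the form
\begin{equation}\label{trace2}
A=\iint_{x<y}\big(1-\xi(x)\big)\,\xi(y)\,dx\,dy .
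\end{equation}
Indeed, the integrand vanishes outside $[-R,R]^2$, and the integral equals
$$
\int_{-R}^R(y+R)\xi(y)\,dy-\frac12\Big(\int_{-R}^R\xi\Big)^2
=\int_{-R}^Ry\,\xi(y)\,dy+R(b+R)-\frac{(b+R)^2}2=A .
$$

Step 2. \emph{The inequality.} By \eqref{between}, the functions
$$
\alpha_j=\xi_j-\frac\tau2,\qquad\beta_j=1-\xi_j-\frac\tau2
$$
are nonnegative. Put
$$
s_-(x)=\int_{-\infty}^x\tau,\qquad s_+(x)=\int_x^\infty\tau,\qquad
I_j=\iint_{x<y}\beta_j(x)\alpha_j(y)\,dx\,dy .
$$
Expanding the product in \eqref{trace2}, we get
$$
A_j=\frac{s^2}8+\frac12\int\beta_js_++\frac12\int\alpha_js_-+I_j .
$$
Let $\delta=\xi_1-\xi_2$. Then $\beta_2=\beta_1+\delta$ and $\alpha_1=\alpha_2+\delta$, while $\int\delta=b_1-b_2$ by \eqref{trace1}. We add the formulas for $A_1$ and $A_2$ and use $s_-+s_+=s$. This gives the identity
\begin{equation}\label{identity}
A_1+A_2=\frac{s^2}4+\frac s2(b_1-b_2)+\int\beta_1s_++\int\alpha_2s_-+I_1+I_2 .
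\end{equation}
The last four terms are nonnegative, and \eqref{pair} follows.

Step 3. \emph{The extremal Krein functions.} Let $\tau=\mathbf 1_E$, $s>0$, and suppose that these four terms vanish. Write $e_-=\essinf E$ and $e_+=\esssup E$.

Since $s_+>0$ on $(-\infty,e_+)$, we have $\beta_1=0$ there, that is, $\xi_1=1-\frac12\mathbf 1_E$. On $(e_+,\infty)$ we have $\alpha_1+\beta_1=1$. The condition $I_1=0$ says that the essential support of $\alpha_1$ lies to the left of that of $\beta_1$. Hence on this ray $\xi_1=1$ up to some point $c_1\ge e_+$, and $\xi_1=0$ after it.

In the same way $\alpha_2=0$ on $(e_-,\infty)$, and $I_2=0$ makes $\xi_2$ a step function on $(-\infty,e_-)$. So, for some $c_2\le e_-$,
\begin{equation}\label{xis}
\xi_1=\mathbf 1_{(-\infty,c_1)}-\tfrac12\mathbf 1_E,\qquad
\xi_2=\mathbf 1_{(-\infty,c_2)}+\tfrac12\mathbf 1_E .
\end{equation}
By \eqref{trace1}, $c_1=b_1+s/2$ and $c_2=b_2-s/2$. By \eqref{exp},
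$$
h_1(z)=(z-c_1)e^{-\Phi(z)},\quad h_2(z)=(z-c_2)e^{\Phi(z)},\quad
\Phi(z)=\frac12\int_E\frac{dx}{x-z}.
$$
This proves \eqref{product}.

Step 4. \emph{Absolute continuity.} In $\C_+$ we have $0<\im\Phi<\pi/2$. Thus $e^{2\Phi}$ and $-e^{-2\Phi}$ map $\C_+$ into itself. For any such map $F$,
$$
|F|^{3/4}\le\frac{\re\,(-iF)^{3/4}}{\cos(3\pi/8)},
$$
and the right-hand side is a positive harmonic function. Its integrals over the segments $[-R-1,R+1]+iy$, $0<y<1$, are therefore bounded.

Consequently the functions $h_j(\cdot+iy)$, $0<y<1$, are bounded in $L^{3/2}(-R-1,R+1)$. By the Stieltjes inversion formula, the measure of $h_j$ is absolutely continuous with density $\frac1\pi\im h_j(x)$. By \eqref{xis}, this density vanishes a.e. outside $E$.
\end{proof}

We now attach such functions to a bounded potential $W$ on $\Z$. Let $H_n^\pm$ be the restrictions of the corresponding operator to $\{j:\pm(j-n)>0\}$, and let $\rho_n^\pm$ be the spectral measure of $H_n^\pm$ for the vector $\delta_{n\pm1}$. The Weyl functions
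$$
\mu_n^\pm(z)=\int\frac{d\rho_n^\pm(x)}{z-x}=\frac1z+O(z^{-2})
$$
satisfy
\begin{equation}\label{cf}
\mu_n^\pm(z)=\frac1{z-W(n\pm1)-\mu_{n\pm1}^\pm(z)} .
\end{equation}
In particular, $\mu_n^\pm$ determines $W$ on the corresponding half-line. The function
\begin{equation}\label{hn}
h_n(z)=z-W(n)-\mu_n^+(z)-\mu_n^-(z)
\end{equation}
is the reciprocal of the $n$-th diagonal entry of $(z-H)^{-1}$. It belongs to $\cN(W(n),2)$, and its measure is $\rho_n^++\rho_n^-$.

\begin{definition}
The transmission coefficient of $W$ is defined a.e. by
$$
t(x)=\frac{2\sqrt{\im\mu_n^+(x)\,\im\mu_n^-(x)}}{|h_n(x)|}.
$$
The potential $W$ is reflectionless on $E$ if $t=1$ a.e. on $E$.
\end{definition}

This is the usual modulus of the transmission amplitude; see \cite{gnp} for the continuous case. It does not depend on $n$. To see this, put $P_n=\mu_n^+(x)$ and $Q_n=x-W(n)-\mu_n^-(x)$, so that
$$
t^2=-\frac{4\im P_n\,\im Q_n}{|P_n-Q_n|^2}.
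$$
By \eqref{cf}, the passage from $n$ to $n+1$ applies the same real M\"obius map $X\mapsto x-W(n+1)-1/X$ to $P_n$ and $Q_n$. The quotient above is invariant under such maps.

The condition $t=1$ is equivalent to $P_n=\overline{Q_n}$, which is the standard form of the reflectionless property. It implies, for all $n$,
\begin{equation}\label{refl}
\re h_n=0\quad\text{and}\quad\im\mu_n^+=\im\mu_n^-\qquad\text{a.e. on }E.
\end{equation}

\begin{theorem}\label{thtrans}
For every bounded potential $W$ on $\Z$, with $\omega=\sup W-\inf W$,
$$
\frac2\pi\int_\R\arcsin t(x)\,dx\le\sqrt{16+\omega^2}-\omega .
$$
\end{theorem}

\begin{proof}
Let $\xi_n$ be the Krein function of $h_n$. The inequality of arithmetic and geometric means gives
$$
\sin\pi\xi_n=\frac{|\im\mu_n^+|+|\im\mu_n^-|}{|h_n|}\ge t .
$$
So every $\xi_n$ satisfies \eqref{between} with the same function $\tau=\frac2\pi\arcsin t$, which vanishes outside $[\inf W-2,\sup W+2]$. Applied to $h_m$ and $h_n$, Theorem \ref{thpair} yields $s^2+2s(W(m)-W(n))\le16$. Taking the supremum over $m$ and $n$, we obtain $s^2+2s\omega\le16$, which is the claim.
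\end{proof}

A periodic potential is reflectionless on its spectrum. Lemma \ref{lemspec} below therefore shows that Theorem \ref{thtrans} is sharp for every $\omega$.

\section{Proof of Theorems \ref{thmain} and \ref{thergodic}}

Two lemmas take care of the case of equality. In both of them $v>0$ and $c=\sqrt{4+v^2}$, so that for $\omega=2v$ the right-hand side of \eqref{main} is $2c-2v$.

\begin{lemma}\label{lemspec}
The operator with potential $W_{k,v}$ on $\Z$ has spectrum $E_{k,v}$, and $|E_{k,v}|=2c-2v$.
\end{lemma}

\begin{proof}
Put
$$
F=\begin{pmatrix}x&-1\\1&0\end{pmatrix},\quad
\Pi=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
p=2T_k(x/2),\quad q=U_{k-1}(x/2).
$$
Then $p=\tr F^k$, the upper left entry of $F^{k-1}$ is $q$, and $p^2-4=(x^2-4)q^2$. The discriminant of $W_{k,v}$ is
$$
\Delta=\tr\big[(F^k+v\Pi F^{k-1})(F^k-v\Pi F^{k-1})\big]=\tr F^{2k}-v^2q^2 ,
$$
since the terms linear in $v$ cancel. As $\tr F^{2k}=p^2-2$, we get
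$$
\Delta+2=p^2-v^2q^2,\qquad\Delta-2=(x^2-c^2)q^2 .
$$
The zeros of $q$ lie in $(-2,2)$. Hence the spectrum $\{|\Delta|\le2\}$ is the set \eqref{Ek}. It is obtained from $[-c,c]$ by removing
$$
G=\{|p|<v|q|\}=\{\Delta<-2\}\subset(-c,c).
$$

The measure of $G$ is found by Boole's argument. The $k-1$ zeros of $q$ interlace the $k$ zeros of $p$, so $p/q$ increases from $-\infty$ to $\infty$ on each of the $k$ intervals cut out by the zeros of $q$. Let $x_j(y)$ be the solution of $p/q=y$ in the $j$-th interval. Both $p$ and $q$ are monic, and $p$ has no term $x^{k-1}$. Therefore the roots of $p-yq$ satisfy $\sum_jx_j(y)=y$, and
$$
|G|=\sum_{j=1}^k\big(x_j(v)-x_j(-v)\big)=2v .\qedhere
$$
\end{proof}

\begin{lemma}\label{lemrigid}
Let $|E|=2c-2v$. Suppose that bounded potentials $W$ and $\widetilde W$ on $\Z$ are both reflectionless on $E$, and that $W(0)=v$, $\widetilde W(0)=-v$. Then $W=W_{k,v}$ for some $k\in\N$, and $E=E_{k,v}$ up to a null set.
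\end{lemma}

\begin{proof}
Objects attached to $\widetilde W$ carry a tilde. We may assume that $E$ is bounded, since $t=0$ outside a bounded interval. For $s=2c-2v$ we have $s^2+4sv=16$. By \eqref{refl}, the pair $h_0\in\cN(v,2)$, $\widetilde h_0\in\cN(-v,2)$ gives equality in Theorem \ref{thpair} with $\tau=\mathbf 1_E$.

Step 1. \emph{Both potentials are even.} By Theorem \ref{thpair}, the measure $\rho_0^++\rho_0^-$ is absolutely continuous and carried by $E$. By \eqref{refl}, its two summands have the same density on $E$. Hence $\mu_0^+=\mu_0^-$, and so $W(n)=W(-n)$ for all $n$. The same argument applies to $\widetilde W$.

Step 2. \emph{The first nonzero value of $W$ to the right of $0$, if there is one, equals $-v$.} Write $\mu_n=\mu_n^+$ and $\widetilde\mu_n=\widetilde\mu_n^+$. By Step 1 and \eqref{hn}, formula \eqref{product} becomes
$$
(z-v-2\mu_0)(z+v-2\widetilde\mu_0)=z^2-v^2-4 .
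$$
This is the case $n=0$ of the relation
\begin{equation}\label{rel}
(z+v)\mu_n+(z-v)\widetilde\mu_n-2\mu_n\widetilde\mu_n=2 .
\end{equation}
Suppose that \eqref{rel} holds for some $n$. By \eqref{cf},
$$
\mu_n=\frac1{z-X},\quad\widetilde\mu_n=\frac1{z-\widetilde X},\qquad
X=w+\mu_{n+1},\quad\widetilde X=\widetilde w+\widetilde\mu_{n+1},
$$
where $w=W(n+1)$ and $\widetilde w=\widetilde W(n+1)$. We multiply \eqref{rel} by $(z-X)(z-\widetilde X)$ and simplify:
$$
(z+v)X+(z-v)\widetilde X-2X\widetilde X=2 .
$$
The terms of order $z$ at infinity give $\widetilde w=-w$. The last relation then takes the form
$$
2w(v+w)+(z+v+2w)\mu_{n+1}+(z-v-2w)\widetilde\mu_{n+1}-2\mu_{n+1}\widetilde\mu_{n+1}=2 .
$$
Let $z\to\infty$. Since $z\mu_{n+1}\to1$ and $z\widetilde\mu_{n+1}\to1$, we obtain $w(v+w)=0$. So either $W(n+1)=-v$, or $W(n+1)=0$ and \eqref{rel} holds for $n+1$. The claim follows by induction.

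Step 3. \emph{Such a value exists.} Otherwise $W(n)=0$ for all $n\ne0$, by Step 1, and $h_0(z)=\sqrt{z^2-4}-v$. The real part of this function equals $-v$ on $(-2,2)$ and vanishes at only one real point. This contradicts \eqref{refl}, because $|E|>0$. Thus there is $k\in\N$ with
$$
W(1)=\dots=W(k-1)=0,\qquad W(k)=-v .
$$

Step 4. \emph{Periodicity.} The shifted potential $W(k+\cdot)$ is reflectionless on $E$ and takes the value $-v$ at the origin. It can therefore play the role of $\widetilde W$, and by Step 1 it is even. So $W$ is symmetric about both $0$ and $k$. It follows that $W$ is $2k$-periodic, and $W=W_{k,v}$.

Finally, $h_0$ is real off the spectrum, apart from isolated poles, and it is nonzero and purely imaginary a.e. on $E$. Hence $E\subset E_{k,v}$ up to a null set. The two sets have the same measure by Lemma \ref{lemspec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
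If $V$ is unbounded, then $|\Sac|=0$ by the theorem of Simon and Spencer \cite{sisp}. Let $V$ be bounded. We use Remling's theorem \cite[Theorem 1.4]{rem1}: \emph{every right limit of a bounded half-line potential is reflectionless on $\Sac$.}

By compactness, there are right limits $W$ and $\widetilde W$ with
$$
W(0)=\limsup V,\qquad\widetilde W(0)=\liminf V .
$$
By \eqref{refl}, Theorem \ref{thpair} applies to $h_0$ and $\widetilde h_0$ with $\tau=\mathbf 1_{\Sac}$ and $A_1=A_2=2$. It gives
$$
|\Sac|^2+2\omega|\Sac|\le16,
$$
which is \eqref{main}.

Suppose that $0<\omega<\infty$ and that equality holds. Put $v=\omega/2$ and $b=(\limsup V+\liminf V)/2$. Lemma \ref{lemrigid}, applied to $W-b$, $\widetilde W-b$ and $E=\Sac-b$, shows that $W=b+W_{k,v}$ and $\Sac=b+E_{k,v}$ for some $k$.

Conversely, if $\Sac$ is a translate of $E_{k,v}$, then equality holds by Lemma \ref{lemspec}. For a periodic potential, $\Sac$ is the spectrum of the operator on $\Z$. So every $b+W_{k,v}$ gives equality.
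\end{proof}

\begin{proof}[Proof of Theorem \ref{thergodic}]
By Kotani theory (\cite{kotani}, \cite[Chapter 5]{teschl}), for almost every $\theta$ the potential $V$ is reflectionless on $\cZ$, and its restriction to $\N$ has $\Sac=\cZ$ up to a null set. By the ergodic theorem, $\omega(V)=\omega$ almost surely. Thus \eqref{erg} follows from \eqref{main}, and the potentials $b+W_{k,\omega/2}$ are extremal.

Now suppose that equality holds, and put $v=\omega/2$. After subtracting a constant, Theorem \ref{thmain} gives $\cZ=E_{k,v}$ up to a null set, and $W_{k,v}$ is almost surely a right limit of $V$. Here $k$ does not depend on $\theta$, because $E_{k,v}$ has exactly $k$ gaps.

Let $N$ be the density of states measure of $V$. Let $L_0$ and $N_0$ be the Lyapunov exponent and the density of states measure of $W_{k,v}$. The measure $N_0$ is absolutely continuous and carried by $E_{k,v}$. Applying the Thouless formula to both operators, we find
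$$
\int L_0\,dN=\iint\log|x-y|\,dN_0(y)\,dN(x)=\int L\,dN_0=0 .
$$
Since $L_0>0$ outside $E_{k,v}$, the support of $N$ lies in $E_{k,v}$. This support is the almost sure spectrum. Hence $V$ almost surely has spectrum $E_{k,v}$ and is reflectionless on it.

A Jacobi matrix on $\Z$ that has the same spectrum as a $2k$-periodic one, and is reflectionless on it, is itself $2k$-periodic (\cite{sy}, \cite[Chapter 8]{teschl}). The right limits of a periodic sequence are its shifts. Therefore $V$ is almost surely a shift of $W_{k,v}$.
\end{proof}

\begin{remark}
The proof of \eqref{main} applies to a half-line Jacobi matrix with bounded diagonal entries $b_n$ and with off-diagonal entries $a_n$ bounded above and away from zero. The function $h_n$ then belongs to $\cN(b_n,a_{n-1}^2+a_n^2)$, and Theorem \ref{thpair} gives
$$
|\Sac|\le\sqrt{16a^2+\omega^2}-\omega,\qquad a=\limsup a_n,\quad\omega=\limsup b_n-\liminf b_n .
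$$
\end{remark}

\end{document}
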